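\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Eint}{\mathcal{E}_{\mathrm{int},\eps}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\wto}{\rightharpoonup}
\allowdisplaybreaks

\begin{document}

\title[The Verigin phase-field model via concavity]
{The Verigin phase-field model via concavity: short proofs of existence and of the sharp-interface limit}
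\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kubin and Marveggio constructed weak solutions of a phase-field model for the Verigin problem with phase transition and identified their sharp-interface limit. We give short proofs of both theorems. For existence, we take an arbitrary minimizer of the phase-field energy at each time step. The minimal energy is concave in the density, and this rules out every oscillation that could affect the mass flux. Neither a selection of branches of equilibria nor optimal transport is needed. For the sharp-interface limit, a monotonicity inequality gives strong convergence of the densities, and the Modica--Mortola theorem is then applied at fixed time. The conclusions are also stronger: the phase field is an exact minimizer, and the pressure has no defect measure in either theorem.

\medskip\noindent
\textbf{MSC 2020:} 35R35, 35B25, 35D30, 49Q22, 76S05.
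\end{abstract}

\maketitle

\section{Introduction}

The Verigin problem with phase transition is a free-boundary model for two compressible fluids that move through a porous medium and exchange mass across their interface. Its classical solutions were studied by Pr\"uss and Simonett~\cite{PS}, and global weak solutions were obtained by Kubin, Laux and Marveggio~\cite{KLM}.

Kubin and Marveggio~\cite{KM} proposed a diffuse-interface approximation. For a density $\rho\ge0$, a phase field $\varphi$ and an interface thickness $\eps>0$, its energy is
\[
\cE_\eps(\rho,\varphi):=\int_\Omega f(\rho)\dx+\cF_{\eps,\rho}(\varphi),
\qquad f(s):=\frac{s^m}{m-1},
\]
where $F(s):=\frac14s^2(s-1)^2$ and
\[
\cF_{\eps,\rho}(\varphi):=\Eint(\varphi)+\int_\Omega\varphi(\lambda-\rho)\dx,
\qquad
\Eint(\varphi):=\int_\Omega\frac\eps2|\nabla\varphi|^2+\frac1\eps F(\varphi)\dx .
\]
The equations, with Neumann boundary conditions, are
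\begin{equation}\label{eq:model}
\begin{cases}
\partial_t\rho+\div(\rho\bu)=0,\\
\rho\bu=\div\mathbb T_\eps(\varphi)-\nabla(\rho^m-\lambda\varphi),\\
-\eps\Delta\varphi+\frac1\eps F'(\varphi)+\lambda-\rho=0,
\end{cases}
\end{equation}
where $\mathbb T_\eps(\varphi):=\big(\frac\eps2|\nabla\varphi|^2+\frac1\eps F(\varphi)\big)\Id-\eps\nabla\varphi\otimes\nabla\varphi$. The two main results of~\cite{KM} are the existence of weak solutions and their convergence as $\eps\downarrow0$. This note reproves both.

The first result (cf.\ Theorem~\ref{thm:existence}) is existence. The difficulty is that the last equation in~\eqref{eq:model} has no time derivative and may have several solutions, between which approximate phase fields could oscillate. In~\cite{KM} this is prevented by Sch\"atzle's selection procedure~\cite{Sch}, inside a Wasserstein minimizing-movement scheme. That procedure requires a Lyapunov--Schmidt reduction, analyticity, a bound on the number of restarts, and a monotonicity argument for the selected critical points.

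We let the phase field jump freely between minimizers, and use only that
\[
G_\eps(\rho):=\min_{\varphi\in H^1(\Omega)}\cF_{\eps,\rho}(\varphi)
\]
is concave. The mass flux equals $\bj=\rho\nabla\varphi-\nabla\rho^m$. Let $(\bj^k,\varphi^k)$ be the approximations and $(\bj,\bar\varphi)$ their weak limit. Concavity, applied once across each time step and once across a fixed time lag, gives
\begin{equation}\label{eq:key}
\limsup_{k\to\infty}\iint\bj^k\cdot\nabla\varphi^k
\;\le\; G_\eps(\rho(0))-G_\eps(\rho(T))
\;\le\;\iint\bj\cdot\nabla\bar\varphi .
\end{equation}
The only term of $\bj\cdot\nabla\varphi$ that is not weakly continuous is $\rho|\nabla\varphi|^2$. Hence $\sqrt\rho\,\nabla\varphi^k$ converges strongly, and at almost every time some minimizer produces the same flux as $\bar\varphi$. We never need strong convergence of $\varphi^k$ itself.

The mechanism behind~\eqref{eq:key} goes back to Bressan, Cellina and Colombo~\cite{BCC}, who used it for differential inclusions with a cyclically monotone right-hand side; see also~\cite{CS}. The closest earlier work is that of Rossi and Savar\'e~\cite{RS06}. They treat quasistationary phase-field models, studied before in~\cite{PlSt,Sch}, through global minimizers, a chain rule and Young measures, in the setting of gradient flows in Hilbert spaces. Our contribution is a direct version of this idea for the degenerate mobility $\rho$. It needs no Young measures and no chain rule for $\int f(\rho)$ along weak solutions.

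The second result (cf.\ Theorem~\ref{thm:limit}) is the convergence to a weak solution of the Verigin problem. Here $\pi=\rho^m-\lambda\chi$ is the pressure, $\Gamma=\partial\{\chi=1\}$ is the interface, and
\[
\partial_t\rho+\div(\rho\bu)=0,\qquad
\rho\bu=-\nabla\pi\ \text{ off }\Gamma,\qquad
[\![\pi]\!]=\sigma H_\Gamma\ \text{ on }\Gamma .
\]
From~\cite{KM} we keep the formula for the flux and the use of the chemical potential $f'(\rho_\eps)-\varphi_\eps$. The densities are then handled by one monotonicity inequality, of a kind familiar from~\cite{AL}. It replaces the auxiliary densities, the generalized Wasserstein distance and the compactness criterion used in~\cite{KM}. For the phases we use Luckhaus's observation~\cite{L} that an integer-valued $H^1$ function is constant, in a qualitative form close to~\cite{RS03,Sav}. The stress tensor is treated as by Luckhaus and Modica~\cite{LM}.

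Section~\ref{sec:existence} proves existence and Section~\ref{sec:limit} treats the limit $\eps\downarrow0$. Besides basic facts on Sobolev spaces and linear equations, we use only the four classical theorems stated in Appendix~\ref{app}.

\medskip
\paragraph{\bfseries Notation}
Throughout, $d\in\{2,3\}$, $m\ge2$ and $\lambda,T>0$. The set $\Omega\subset\mathbb R^d$ is open, bounded, connected and smooth, with outer normal $\nu_\Omega$, and $Q:=\Omega\times(0,T)$. We write $\langle a,b\rangle:=\int_\Omega ab\dx$, $\iint:=\int_Q\dx\dt$ and $L^p_tX:=L^p(0,T;X)$. Function spaces are over $\Omega$ unless indicated, and $L^1_0:=L^1/\mathbb R$ carries the quotient norm. We set $Y:=W^{1,4/3}$. Since $d\le3$,
\[
H^1\subset L^6,\qquad H^2\subset W^{1,4},\qquad H^1\subset Y\subset L^2,
\]
and the last embedding is compact. A \emph{tangential field} is a $\xi\in C_c^\infty(\overline\Omega\times[0,T);\mathbb R^d)$ with $\xi\cdot\nu_\Omega=0$ on $\partial\Omega$. We do not relabel subsequences.

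\section{Existence of weak solutions}\label{sec:existence}

We use the notion of solution from~\cite{KM}.

\begin{definition}[Weak solution of the phase-field model]\label{def:weak}
Let $\varphi_0\in H^1$ and $0\le\rho_0\in L^m$ with $\int_\Omega\rho_0\dx=1$. A \emph{weak solution} of~\eqref{eq:model} consists of $0\le\rho\in L^m(Q)$, $\varphi\in L^4(Q)\cap L^2_tH^1$ and $\bu\in L^2(Q;\rho\dx\dt)^d$ with the following properties.
\begin{itemize}
\item[i)] For all $\eta\in C_c^\infty(\overline\Omega\times[0,T))$,
\begin{gather}
-\iint\rho(\partial_t\eta+\bu\cdot\nabla\eta)=\langle\rho_0,\eta(\cdot,0)\rangle,\label{eq:transport}\\
\iint\eps\nabla\varphi\cdot\nabla\eta+\Big(\frac1\eps F'(\varphi)+\lambda-\rho\Big)\eta=0.\label{eq:AC}
\end{gather}
\item[ii)] There is a finite measure $\mu\ge\rho^m$ on $Q$ such that, for all tangential $\xi$,
\begin{equation}\label{eq:darcy}
-\iint\rho\bu\cdot\xi=\iint\big(\mathbb T_\eps(\varphi):\nabla\xi+\lambda\varphi\div\xi\big)-\int_Q\div\xi\,\mathrm d\mu .
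\end{equation}
\item[iii)] For almost every $t\in(0,T)$,
\begin{equation}\label{eq:diss}
\cE_\eps(\rho(t),\varphi(t))+\int_0^t\!\!\int_\Omega\rho|\bu|^2\le\cE_\eps(\rho_0,\varphi_0).
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}[Existence]\label{thm:existence}
For every $\eps>0$ and all initial data as in Definition~\ref{def:weak}, there is a weak solution with $\mu=\rho^m$ such that $\varphi(t)$ minimizes $\cF_{\eps,\rho(t)}$ over $H^1$ for almost every $t$. In particular,
\begin{equation}\label{eq:almost}
\int_0^T\cF_{\eps,\rho(t)}(\varphi(t))\dt\le\int_0^T\cF_{\eps,\rho(t)}(\tilde\varphi(t))\dt+\eps
\qquad\text{for all }\tilde\varphi\in L^1_tH^1 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1 of~\cite{KM} assumes that $\varphi_0$ minimizes $\cF_{\eps,\rho_0}$, and yields~\eqref{eq:almost} and $\mu\ge\rho^m$. The equality $\mu=\rho^m$ is a hypothesis of the sharp-interface theorem in~\cite{KM}, and Theorem~\ref{thm:existence} supplies it.
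\end{remark}

Since $m\ge2$, Young's inequality gives $|\varphi|\rho\le\frac12f(\rho)+C(1+\varphi^2)$. As $F$ has quartic growth, it follows that
\begin{equation}\label{eq:coercive}
\Eint(\varphi)+\|\varphi\|_{L^4}^4+\|\rho\|_{L^m}^m\le C\cE_\eps(\rho,\varphi)+C',
\end{equation}
with constants that are uniform for bounded $\eps$. In the rest of this section $\eps$ is fixed, and we drop it from $\cE_\eps$, $\cF_{\eps,\rho}$ and $G_\eps$.

\subsection{Minimization problem and approximate flow}

Let $X_k\subset C^\infty(\overline\Omega)$ be the span of the first $k$ eigenfunctions of the Neumann Laplacian, and let $P_k$ be the $L^2$-orthogonal projection onto $X_k$. Put $X_\infty:=H^1$ and $P_\infty:=\Id$. For $\rho\in L^2$ let $G_k(\rho):=\inf_{X_k}\cF_\rho$, so that $G_\infty=G$. If $\varphi$ minimizes $\cF_\rho$ over $X_k$, then using it as a competitor for $\tilde\rho\in L^2$ gives the concavity inequality
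\begin{equation}\label{eq:concave}
G_k(\tilde\rho)\le G_k(\rho)-\langle\tilde\rho-\rho,\varphi\rangle .
\end{equation}

\begin{lemma}[Minimizers]\label{lem:min}
For $\rho\in L^2$ and $1\le k\le\infty$, minimizers of $\cF_\rho$ over $X_k$ exist. They are bounded in $H^2$ in terms of $\|\rho\|_{L^2}$, uniformly in $k$.

Suppose that $\rho_i\wto\rho$ in $L^2$, that $k_i\to\infty$ (where $k_i=\infty$ is allowed), and that $\varphi_i$ minimizes $\cF_{\rho_i}$ over $X_{k_i}$. Then $G_{k_i}(\rho_i)\to G(\rho)$, and a subsequence of $(\varphi_i)$ converges in $H^1$ to a minimizer of $\cF_\rho$ over $H^1$.
\end{lemma}

\begin{proof}
Minimizers exist by the direct method, and $\cF_\rho(\varphi)\le\cF_\rho(0)=0$ bounds them in $H^1\subset L^6$. They solve the Neumann problem
\[
\eps\Delta\varphi=P_k\big(\eps^{-1}F'(\varphi)+\lambda-\rho\big).
\]
The right-hand side is bounded in $L^2$, so elliptic regularity gives the $H^2$ bound.

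Thus every subsequence of $(\varphi_i)$ has a further subsequence converging in $H^1$ to some $\varphi$. For $\psi\in H^1$ we have $P_{k_i}\psi\to\psi$ in $H^1$, and hence
\[
\cF_\rho(\varphi)=\lim\cF_{\rho_i}(\varphi_i)\le\lim\cF_{\rho_i}(P_{k_i}\psi)=\cF_\rho(\psi).\qedhere
\]
\end{proof}

\begin{lemma}[The flux]\label{lem:flux}
Let $0\le\rho\in L^\infty_tL^m$ and $\varphi\in L^\infty_tH^1$ satisfy~\eqref{eq:AC}, and let $\rho\bu\in L^1(Q)^d$. Then $\varphi\in L^\infty_tH^2$, and~\eqref{eq:darcy} holds with $\mu=\rho^m$ if and only if
\begin{equation}\label{eq:flux}
\rho^m\in L^1_tW^{1,1}\qquad\text{and}\qquad\rho\bu=\rho\nabla\varphi-\nabla\rho^m .
\end{equation}
\end{lemma}

\begin{proof}
As above, elliptic regularity gives $\varphi\in L^\infty_tH^2$ with $\nabla\varphi\cdot\nu_\Omega=0$. For almost every $t$ we therefore have $\mathbb T_\eps(\varphi)\in W^{1,1}$, the vector $\mathbb T_\eps(\varphi)\nu_\Omega$ is normal to $\partial\Omega$, and
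\[
\div\mathbb T_\eps(\varphi)=\big(-\eps\Delta\varphi+\eps^{-1}F'(\varphi)\big)\nabla\varphi=(\rho-\lambda)\nabla\varphi .
\]
So the first integral on the right of~\eqref{eq:darcy} equals $-\iint\rho\nabla\varphi\cdot\xi$, and the claim follows.
\end{proof}

We now define the approximations. For $k\in\mathbb N$ let $t_n:=nT/k$, and write $[t]_k:=t_n$ for $t\in[t_n,t_{n+1})$. Choose smooth positive probability densities $\rho_0^k$ that are constant near $\partial\Omega$ and converge to $\rho_0$ in $L^m$. Start from $\rho^k(0):=\rho_0^k$. On each interval $[t_n,t_{n+1})$:
\begin{itemize}
\item let $\varphi^k(t)\equiv\varphi^k_n$ be \emph{any} minimizer of $\cF_{\rho^k(t_n)}$ over $X_k$;
\item continue $\rho^k$ as a positive classical solution of
\begin{equation}\label{eq:scheme}
\partial_t\rho^k+\div\bj^k=0,\qquad
\bj^k:=\rho^k\nabla\varphi^k-\nabla(\rho^k)^m,\qquad
\nabla\rho^k\cdot\nu_\Omega=0 .
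\end{equation}
\end{itemize}

To see that the second step is possible, let $K:=\|\Delta\varphi_n^k\|_{L^\infty}$ and
\[
I:=\big[e^{-KT}\min\rho^k(t_n),\ e^{KT}\max\rho^k(t_n)\big]\subset(0,\infty).
\]
Apply Theorem~\ref{thm:LSU} with $V=\varphi_n^k$ and a coefficient $a$ such that $a(s)=ms^{m-1}$ on $I$. View its equation as a linear one with zeroth-order coefficient $\Delta V$. The maximum principle then shows that the solution stays in $I$, so it solves~\eqref{eq:scheme}. Its value at $t_{n+1}$ is again an admissible initial datum.

We have $\bj^k\cdot\nu_\Omega=0$ and $\bj^k=\rho^k\bu^k$, where $\bu^k:=-\nabla(f'(\rho^k)-\varphi^k)$. Thus~\eqref{eq:transport} holds with datum $\rho_0^k$. Testing~\eqref{eq:scheme} with $f'(\rho^k)-\varphi^k$ gives $\frac{\mathrm d}{\mathrm dt}\cE(\rho^k,\varphi^k)=-\int_\Omega\rho^k|\bu^k|^2$ on each interval, and updating $\varphi^k$ does not increase the energy. Therefore
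\begin{equation}\label{eq:dissk}
\cE(\rho^k(t),\varphi^k(t))+\int_0^t\!\!\int_\Omega\rho^k|\bu^k|^2\le\int_\Omega f(\rho_0^k)\dx+G_k(\rho_0^k).
\end{equation}
By Lemma~\ref{lem:min}, the right-hand side tends to $\int_\Omega f(\rho_0)\dx+G(\rho_0)\le\cE(\rho_0,\varphi_0)$. With~\eqref{eq:coercive} and Lemma~\ref{lem:min} we obtain
\begin{equation}\label{eq:bounds}
\|\rho^k\|_{L^\infty_tL^m}+\|\varphi^k\|_{L^\infty_tH^2}+\iint\rho^k|\bu^k|^2\le C .
\end{equation}

\subsection{Compactness}

\subsubsection{Weak compactness}
The following lemma is used again in Section~\ref{sec:limit}.

\begin{lemma}\label{lem:weak}
Let $\rho^k\ge0$ and $\bu^k$ satisfy~\eqref{eq:transport} with data $\rho_0^k\to\rho_0$ in $L^m$, and assume that $\|\rho^k\|_{L^\infty_tL^m}+\iint\rho^k|\bu^k|^2\le C$. Then $\bj^k:=\rho^k\bu^k$ is bounded in $L^2_tL^{4/3}$. After modifying $\rho^k$ on a null set of times, the following hold along a subsequence.
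\begin{itemize}
\item[(a)] $\rho^k\to\rho$ in $C([0,T];Y')$, where $\rho:[0,T]\to L^m$ is weakly continuous and $\rho(0)=\rho_0$. Moreover, $\rho^k(s_k)\wto\rho(t)$ in $L^m$ whenever $s_k\to t$.
\item[(b)] If also $\rho^k\to\rho$ in $L^1(Q)$, then there is $\bu$ satisfying~\eqref{eq:transport} such that $\bj^k\wto\bj:=\rho\bu$ in $L^2_tL^{4/3}$ and
\[
\int_0^t\!\!\int_\Omega\rho|\bu|^2\le\liminf_{k\to\infty}\int_0^t\!\!\int_\Omega\rho^k|\bu^k|^2\qquad\text{for all }t\in[0,T].
\]
If $\rho>0$ almost everywhere, then $\sqrt{\rho^k}\bu^k\wto\sqrt\rho\,\bu$ in $L^2(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound follows from $\|\bj^k\|_{L^{4/3}}\le\|\sqrt{\rho^k}\|_{L^4}\|\sqrt{\rho^k}\bu^k\|_{L^2}$. By~\eqref{eq:transport}, $\rho^k$ has a representative with values in a fixed closed ball $B\subset L^m$ such that $\rho^k(0)=\rho^k_0$ and
\begin{equation}\label{eq:increment}
\langle\rho^k(t)-\rho^k(s),\eta\rangle=\int_s^t\!\!\int_\Omega\bj^k\cdot\nabla\eta
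\qquad\text{for all }\eta\in W^{1,4},\ 0\le s\le t\le T.
\end{equation}
Hence the $\rho^k$ are equicontinuous in $(W^{1,4})'$. The ball $B$ is compact in $Y'$, so on $B$ the topologies of $Y'$ and $(W^{1,4})'$ coincide with the weak topology of $L^m$. The Arzel\`a--Ascoli theorem gives (a).

For (b), let $\bv$ be a weak $L^2(Q)$ limit of $\sqrt{\rho^k}\bu^k$. Set $\bu:=\bv/\sqrt\rho$ on $\{\rho>0\}$ and $\bu:=0$ elsewhere. Since $\sqrt{\rho^k}\to\sqrt\rho$ in $L^2(Q)$, the weak limit of $\bj^k$ is $\sqrt\rho\,\bv=\rho\bu$. Together with $\rho|\bu|^2\le|\bv|^2$, this gives all the claims.
\end{proof}

We apply Lemma~\ref{lem:weak}(a) to the approximate flow. By~\eqref{eq:bounds} we may also assume that $\varphi^k\overset{*}{\wto}\bar\varphi$ in $L^\infty_tH^2$, and then $\nabla\bar\varphi\cdot\nu_\Omega=0$.

\subsubsection{Strong compactness of $\rho^k$}
The gradient $\nabla(\rho^k)^m=\rho^k\nabla\varphi^k-\bj^k$ is bounded in $L^2_tL^{4/3}$. By Poincar\'e's inequality, $(\rho^k)^m$ is bounded in $L^2_tY$. Therefore, as $k,l\to\infty$,
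\[
\iint|\rho^k-\rho^l|^{m+1}\le\iint(\rho^k-\rho^l)\big((\rho^k)^m-(\rho^l)^m\big)\le C\|\rho^k-\rho^l\|_{L^2_tY'}\to0 .
\]
In particular $(\rho^k)^m\to\rho^m$ in $L^1(Q)$. Ehrling's inequality $\|z\|_{L^2}\le\delta\|z\|_Y+C_\delta\|z\|_{L^1}$ improves this, and we have
\begin{equation}\label{eq:strongrho}
\rho^k\to\rho\ \text{ in }L^{m+1}(Q),\qquad(\rho^k)^m\to\rho^m\ \text{ in }L^1_tL^2 .
\end{equation}
Lemma~\ref{lem:weak}(b) now provides $\bu$. Passing to the limit in the definition of $\bj^k$ gives
\begin{equation}\label{eq:relaxed}
\rho^m\in L^2_tY,\qquad\bj=\rho\bu=\rho\nabla\bar\varphi-\nabla\rho^m .
\end{equation}

\subsubsection{Strong compactness of the drift}
This is the main step.

\begin{proposition}\label{prop:drift}
We have $\iint\rho\,|\nabla\varphi^k-\nabla\bar\varphi|^2\to0$.
\end{proposition}

\begin{proof}
Steps 1 and 2 prove the two inequalities in~\eqref{eq:key}. We use repeatedly that $G_k(\rho^k(s_k))$ is bounded and tends to $G(\rho(t))$ whenever $s_k\to t$, and that $t\mapsto G(\rho(t))$ is continuous. Both facts follow from Lemmas~\ref{lem:min} and~\ref{lem:weak}(a).

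\emph{Step 1 (Concavity across a time step).}
By~\eqref{eq:increment} and~\eqref{eq:concave},
\[
\int_{t_n}^{t_{n+1}}\!\!\int_\Omega\bj^k\cdot\nabla\varphi^k
=\langle\rho^k(t_{n+1})-\rho^k(t_n),\varphi_n^k\rangle
\le G_k(\rho^k(t_n))-G_k(\rho^k(t_{n+1})).
\]
Summing over $n$ and letting $k\to\infty$ gives the first inequality in~\eqref{eq:key}.

\emph{Step 2 (Concavity across a fixed lag).}
For $0<\tau<t<T$, inequality~\eqref{eq:concave} also gives
\[
G_k(\rho^k(t-\tau))-G_k(\rho^k([t]_k))\le\langle\rho^k([t]_k)-\rho^k(t-\tau),\varphi^k(t)\rangle .
\]
Integrate over $t\in(\tau,T)$ and let $k\to\infty$. On the left we use dominated convergence. On the right, the densities converge in $Y'$ uniformly in time, and $\varphi^k\wto\bar\varphi$ in $L^2_tY$. Since~\eqref{eq:increment} also holds for $(\rho,\bj)$, division by $\tau$ yields
\[
\frac1\tau\int_0^\tau G(\rho(t))\dt-\frac1\tau\int_{T-\tau}^TG(\rho(t))\dt
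\le\int_\tau^T\!\!\int_\Omega\Big(\frac1\tau\int_{t-\tau}^t\bj(s)\,\mathrm ds\Big)\cdot\nabla\bar\varphi(t)\dx\dt .
\]
As $\tau\downarrow0$, the averages of $\bj$ converge to $\bj$ in $L^2_tL^{4/3}$, while $\nabla\bar\varphi\in L^\infty_tL^4$. This gives the second inequality in~\eqref{eq:key}.

\emph{Step 3 (Conclusion).}
Insert the formulas for $\bj^k$ and $\bj$ into~\eqref{eq:key} and integrate by parts:
\[
\limsup_{k\to\infty}\iint\big(\rho^k|\nabla\varphi^k|^2+(\rho^k)^m\Delta\varphi^k\big)
\le\iint\big(\rho|\nabla\bar\varphi|^2+\rho^m\Delta\bar\varphi\big).
\]
By~\eqref{eq:strongrho} and the weak-$*$ convergence of $\varphi^k$ in $L^\infty_tH^2$,
\[
\iint(\rho^k)^m\Delta\varphi^k\to\iint\rho^m\Delta\bar\varphi,
\qquad
\iint(\rho^k-\rho)|\nabla\varphi^k|^2\to0 .
\]
Hence $\limsup\iint\rho|\nabla\varphi^k|^2\le\iint\rho|\nabla\bar\varphi|^2$. Since $\sqrt\rho\,\nabla\varphi^k\wto\sqrt\rho\,\nabla\bar\varphi$ in $L^2(Q)$, the convergence is strong.
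\end{proof}

\subsection{Passage to the continuous problem}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Proposition~\ref{prop:drift} we may assume that, for almost every $t$,
\[
\int_\Omega\rho(t)|\nabla\varphi^k(t)-\nabla\bar\varphi(t)|^2\dx\to0 .
\]
Fix such a $t$. The function $\varphi^k(t)$ minimizes $\cF_{\rho^k([t]_k)}$ over $X_k$, and $\rho^k([t]_k)\wto\rho(t)$ in $L^2$. By Lemma~\ref{lem:min}, a subsequence of $\varphi^k(t)$ converges in $H^1$ to some $\psi$ with
\begin{equation}\label{eq:select}
\cF_{\rho(t)}(\psi)-G(\rho(t))=0,\qquad
\|\rho(t)(\nabla\psi-\nabla\bar\varphi(t))\|_{L^1}=0 .
\end{equation}
Both expressions in~\eqref{eq:select} are measurable in $t$ and continuous in $\psi\in H^1$, hence jointly measurable. Theorem~\ref{thm:selection} gives a measurable $\varphi:(0,T)\to H^1$ such that $\psi=\varphi(t)$ satisfies~\eqref{eq:select} for almost every $t$.

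Thus $\varphi(t)$ is a minimizer. This gives~\eqref{eq:AC}, \eqref{eq:almost} and, by Lemma~\ref{lem:min}, $\varphi\in L^\infty_tH^2$. Since $\rho\nabla\varphi=\rho\nabla\bar\varphi$, identity~\eqref{eq:relaxed} is~\eqref{eq:flux}, and Lemma~\ref{lem:flux} gives~\eqref{eq:darcy} with $\mu=\rho^m$. Equation~\eqref{eq:transport} is part of Lemma~\ref{lem:weak}(b). Finally, for almost every $t$,
\begin{align*}
\cE(\rho(t),\varphi(t))=\int_\Omega f(\rho(t))\dx+G(\rho(t))
&\le\liminf_{k\to\infty}\Big(\int_\Omega f(\rho^k(t))\dx+G_k(\rho^k(t))\Big)\\
&\le\liminf_{k\to\infty}\cE(\rho^k(t),\varphi^k(t)).
\end{align*}
So~\eqref{eq:diss} follows from~\eqref{eq:dissk} and Lemma~\ref{lem:weak}(b).
\end{proof}

\section{The sharp-interface limit}\label{sec:limit}

Let $\sigma:=\int_0^1\sqrt{2F(s)}\,\mathrm ds$. The limiting energies are
\[
\cF_{0,\rho}(\chi):=\sigma|\nabla\chi|(\Omega)+\langle\chi,\lambda-\rho\rangle,
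\qquad
\cE_0(\rho,\chi):=\int_\Omega f(\rho)\dx+\cF_{0,\rho}(\chi).
\]

\begin{definition}[Weak solution of the Verigin problem, cf.~\cite{KLM,KM}]\label{def:sharp}
Let $0\le\rho\in L^m(Q)$, $\chi\in L^\infty(0,T;BV(\Omega;[0,1]))$ and $\bu\in L^2(Q;\rho\dx\dt)^d$. The triple $(\rho,\chi,\bu)$ is a \emph{distributional solution} with data $(\rho_0,\chi_{E_0})$ if it has the following properties.
\begin{itemize}
\item[i)] Equation~\eqref{eq:transport} holds.
\item[ii)] There is a finite measure $\mu\ge\rho^m$ on $Q$ such that, for all tangential $\xi$,
\begin{equation}\label{eq:YL}
\begin{split}
-\iint\rho\bu\cdot\xi={}&\sigma\int_0^T\!\!\int_\Omega(\Id-\nu\otimes\nu):\nabla\xi\,\mathrm d|\nabla\chi|\dt\\
&+\iint\lambda\chi\div\xi-\int_Q\div\xi\,\mathrm d\mu ,
\end{split}
\end{equation}
where $\nu:=-\mathrm d\nabla\chi/\mathrm d|\nabla\chi|$.
\item[iii)] For almost every $t$, $\cE_0(\rho(t),\chi(t))+\int_0^t\!\int_\Omega\rho|\bu|^2\le\cE_0(\rho_0,\chi_{E_0})$.
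\end{itemize}
\end{definition}

\begin{theorem}[Sharp-interface limit]\label{thm:limit}
Let $\eps\downarrow0$ along a sequence. Let $(\rho_\eps,\varphi_\eps,\bu_\eps)$ be weak solutions of~\eqref{eq:model} with $\mu_\eps=\rho_\eps^m$ that satisfy~\eqref{eq:almost} and $\rho_\eps\ge c$ for a fixed $c>0$. Assume that, for some set $E_0$ of finite perimeter in $\Omega$, their data satisfy
\[
\rho_{\eps,0}\to\rho_0\text{ in }L^m,\qquad
\varphi_{\eps,0}\to\chi_{E_0}\text{ in }L^1,\qquad
\Eint(\varphi_{\eps,0})\to\sigma|\nabla\chi_{E_0}|(\Omega).
\]
Then there are a subsequence and a triple $(\rho,\chi,\bu)$, with $\chi\in L^\infty(0,T;BV(\Omega;\{0,1\}))$, such that:
\begin{itemize}
\item[(i)] $\rho_\eps\to\rho$ in $L^m(Q)$.
\item[(ii)] $\varphi_\eps\to\chi$ in $L^1_tL^1_0$. Moreover, there is a measurable $R\subset[0,T]$ such that $\varphi_\eps(t)\to\chi(t)$ in $L^2$ for $t\in R$, and $\chi(t)\equiv1$ for $t\notin R$.
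\item[(iii)] $\sqrt{\rho_\eps}\,\bu_\eps\wto\sqrt\rho\,\bu$ in $L^2(Q)$.
\item[(iv)] $\Eint(\varphi_\eps(t))\to\sigma|\nabla\chi(t)|(\Omega)$ for almost every $t$ and in $L^1(0,T)$.
\item[(v)] $(\rho,\chi,\bu)$ is a solution in the sense of Definition~\ref{def:sharp}, with $\mu=\rho^m$.
\end{itemize}
\end{theorem}

\begin{remark}
The hypotheses, including the lower bound on $\rho_\eps$, are those of~\cite[Theorem~10]{KM}. There, (i) is obtained in $L^p(Q)$ for $p<m$, (iv) after integration in time, and (v) with $\mu\ge\rho^m$. The two functions called $\chi$ and $\tilde\chi$ in that statement can both be taken equal to our $\chi$.
\end{remark}

\subsection{Compactness}

The data $\varphi_{\eps,0}$ are bounded in $L^4$, so they converge in $L^2$. Hence $\cE_\eps(\rho_{\eps,0},\varphi_{\eps,0})\to\cE_0(\rho_0,\chi_{E_0})$. By~\eqref{eq:diss} and~\eqref{eq:coercive}, for almost every $t$,
\begin{equation}\label{eq:boundseps}
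\Eint(\varphi_\eps(t))+\|\varphi_\eps(t)\|_{L^4}+\|\rho_\eps(t)\|_{L^m}+\iint\rho_\eps|\bu_\eps|^2\le C .
\end{equation}
Lemma~\ref{lem:weak}(a) provides a weak limit $\rho$. By Theorem~\ref{thm:MM}, for almost every $t$ the sequence $(\varphi_\eps(t))$ is relatively compact in $L^2$, with limit points in $BV(\Omega;\{0,1\})$.

Consider the chemical potential
\[
w_\eps:=f'(\rho_\eps)-\varphi_\eps .
\]
As $\rho_\eps\ge c$, the function $f'(\rho_\eps)$ is a $C^1$ Lipschitz function of $\rho_\eps^m$. Lemma~\ref{lem:flux} and the chain rule therefore give $\nabla w_\eps=\rho_\eps^{-1}\nabla\rho_\eps^m-\nabla\varphi_\eps=-\bu_\eps$. By~\eqref{eq:boundseps}, the lower bound on $\rho_\eps$ and Poincar\'e's inequality,
\begin{equation}\label{eq:w}
\|w_\eps\|_{L^2_tH^1}\le C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(i) and (iii)]
Since $m\ge2$, we have $|a-b|^m\le(a-b)(f'(a)-f'(b))$ for $a,b\ge0$. Thus
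\[
\iint|\rho_\eps-\rho|^m\le\int_0^T\langle\rho_\eps-\rho,w_\eps\rangle\dt+\int_0^T\langle\rho_\eps-\rho,\varphi_\eps-f'(\rho)\rangle\dt .
\]
The first integral tends to zero by~\eqref{eq:w}, because $\rho_\eps\to\rho$ in $C([0,T];Y')$. The integrand of the second is bounded. It tends to zero for almost every $t$, because $\rho_\eps(t)\wto\rho(t)$ in $L^m$ while $\varphi_\eps(t)-f'(\rho(t))$ is relatively compact in $L^{m/(m-1)}$. This proves (i). As $\rho\ge c$, Lemma~\ref{lem:weak}(b) gives $\bu$ and (iii).
\end{proof}

From now on we assume, passing to a subsequence, that $\rho_\eps(t)\to\rho(t)$ in $L^m$ for almost every $t$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}(ii)]
We show that $(\varphi_\eps)$ is a Cauchy sequence in $L^1_tL^1_0$. Take two subsequences $\eps_i,\eps_i'\to0$ and a number $M>0$, and set
\[
D_i(t):=\|\varphi_{\eps_i}(t)-\varphi_{\eps_i'}(t)\|_{L^1_0},\qquad
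A_i:=\{t:\|w_{\eps_i}(t)-w_{\eps_i'}(t)\|_{H^1}\le M\}.
\]
We claim that $D_i(t)\mathbf 1_{A_i}(t)\to0$ for almost every $t$. If this fails at $t$, then along a subsequence we have $t\in A_i$, $D_i(t)\ge\delta>0$, $\varphi_{\eps_i}(t)\to\chi_1$ and $\varphi_{\eps_i'}(t)\to\chi_2$ in $L^2$. Since $f'(\rho_\eps(t))$ converges in $L^1$,
\[
w_{\eps_i}(t)-w_{\eps_i'}(t)\to\chi_2-\chi_1\quad\text{in }L^1 .
\]
So $\chi_2-\chi_1$ belongs to $H^1$. It is integer-valued and $\Omega$ is connected, so it is constant. Then $D_i(t)\to0$, a contradiction.

The $D_i$ are uniformly bounded, and $|(0,T)\setminus A_i|\le C/M^2$ by~\eqref{eq:w}. Dominated convergence gives $\limsup\int_0^TD_i\dt\le C/M^2$. As $M$ is arbitrary, $(\varphi_\eps)$ is Cauchy.

Along a further subsequence, $\varphi_\eps(t)$ thus converges in $L^1_0$ for almost every $t$. For such $t$, any two $L^2$ limit points of $(\varphi_\eps(t))$ differ by a constant. So either the limit point is unique, or the limit points are the constants $0$ and $1$. Let $R$ be the measurable set of times at which $\varphi_\eps(t)$ converges in $L^2$. Define $\chi(t)$ as the limit for $t\in R$, and $\chi(t):=1$ otherwise. Then $\chi$ is measurable, and for almost every $t$
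\begin{equation}\label{eq:limitpoints}
\chi(t)\text{ is a limit point, and every limit point }\chi_*\text{ has }\nabla\chi_*=\nabla\chi(t).
\end{equation}
In particular $\varphi_\eps\to\chi$ in $L^1_tL^1_0$. Theorem~\ref{thm:MM} and~\eqref{eq:boundseps} give $|\nabla\chi(t)|(\Omega)\le C$.
\end{proof}

\subsection{Convergence of the energies}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(iv)]
Let $\delta_\eps(t):=\cF_{\eps,\rho_\eps(t)}(\varphi_\eps(t))-G_\eps(\rho_\eps(t))\ge0$, and let $(\psi_i)$ be dense in $H^1$. In~\eqref{eq:almost}, take $\tilde\varphi(t)$ to be the first minimizer of $\cF_{\eps,\rho_\eps(t)}$ among $\psi_1,\dots,\psi_N$, and let $N\to\infty$. Monotone convergence gives $\int_0^T\delta_\eps\dt\le\eps$. Along a subsequence, $\delta_\eps(t)\to0$ for almost every $t$.

Fix such a $t$, omit it from the notation, and consider any subsequence along which $\varphi_\eps\to\chi_*$ in $L^2$. Given $\zeta\in BV(\Omega;\{0,1\})$, let $\zeta_\eps$ be its recovery sequence from Theorem~\ref{thm:MM}. The coupling terms converge, so
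\begin{align*}
\cF_{0,\rho}(\chi_*)\le\liminf\cF_{\eps,\rho_\eps}(\varphi_\eps)
&\le\limsup\cF_{\eps,\rho_\eps}(\varphi_\eps)\\
&\le\lim\big(\cF_{\eps,\rho_\eps}(\zeta_\eps)+\delta_\eps\big)=\cF_{0,\rho}(\zeta).
\end{align*}
Hence every limit point minimizes $\cF_{0,\rho}$ over $BV(\Omega;\{0,1\})$. The choice $\zeta=\chi_*$ shows that $\cF_{\eps,\rho_\eps}(\varphi_\eps)\to\cF_{0,\rho}(\chi_*)$ and $\Eint(\varphi_\eps)\to\sigma|\nabla\chi_*|(\Omega)$. By minimality and~\eqref{eq:limitpoints}, neither limit changes if $\chi_*$ is replaced by $\chi$. Along the whole sequence, therefore,
\begin{equation}\label{eq:energies}
\Eint(\varphi_\eps(t))\to\sigma|\nabla\chi(t)|(\Omega),\qquad
\cE_\eps(\rho_\eps(t),\varphi_\eps(t))\to\cE_0(\rho(t),\chi(t)).
\end{equation}
The convergence in $L^1(0,T)$ follows from~\eqref{eq:boundseps} by dominated convergence.
\end{proof}

\subsection{Identification of the limit}

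\begin{proof}[Proof of Theorem~\ref{thm:limit}(v)]
Lemma~\ref{lem:weak}(b) gives~\eqref{eq:transport}. Together with~\eqref{eq:diss} and~\eqref{eq:energies}, it also gives the energy inequality. It remains to pass from~\eqref{eq:darcy} to~\eqref{eq:YL}. The terms containing $\rho_\eps\bu_\eps$ and $\rho_\eps^m$ converge by Lemma~\ref{lem:weak}(b) and (i). The term $\lambda\varphi_\eps\div\xi$ converges by (ii), because $\int_\Omega\div\xi\dx=0$. Since $\|\mathbb T_\eps(\varphi_\eps(t))\|_{L^1}\le C$, it suffices to prove that, for almost every $t$,
\begin{equation}\label{eq:stress}
\int_\Omega\mathbb T_\eps(\varphi_\eps):\nabla\xi\dx\to\sigma\int_\Omega(\Id-\nu\otimes\nu):\nabla\xi\,\mathrm d|\nabla\chi| .
\end{equation}

Fix $t$ satisfying~\eqref{eq:energies}. By~\eqref{eq:limitpoints} we may argue along a subsequence with $\varphi_\eps\to\chi_*$ in $L^2$, and hence in $L^3$. Put
\[
a_\eps:=\sqrt\eps\,|\nabla\varphi_\eps|,\qquad
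b_\eps:=\sqrt{2F(\varphi_\eps)/\eps},\qquad
\Psi(s):=\int_0^s\sqrt{2F},
\]
and write $\nabla\varphi_\eps=|\nabla\varphi_\eps|n_\eps$ with $|n_\eps|=1$. Then $\Psi(\varphi_\eps)\to\sigma\chi_*$ in $L^1$ and $\nabla\Psi(\varphi_\eps)=a_\eps b_\eps n_\eps$. By lower semicontinuity and~\eqref{eq:energies},
\[
\sigma|\nabla\chi|(\Omega)\le\liminf\int_\Omega a_\eps b_\eps\dx
\le\lim\int_\Omega\frac{a_\eps^2+b_\eps^2}2\dx=\sigma|\nabla\chi|(\Omega).
\]
Thus $\int_\Omega|\nabla\Psi(\varphi_\eps)|\dx\to\sigma|\nabla\chi|(\Omega)$ and $a_\eps-b_\eps\to0$ in $L^2$. Consequently, in $L^1$,
\[
\mathbb T_\eps(\varphi_\eps)-(\Id-n_\eps\otimes n_\eps)|\nabla\Psi(\varphi_\eps)|
=\tfrac12(a_\eps-b_\eps)^2\Id-a_\eps(a_\eps-b_\eps)\,n_\eps\otimes n_\eps\to0 .
\]
Theorem~\ref{thm:Resh}, applied to $\Psi(\varphi_\eps)$, now gives~\eqref{eq:stress}.
\end{proof}

\appendix

\section{Classical tools}\label{app}

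The first statement is a special case of the classical solvability of uniformly parabolic quasilinear equations. See~\cite[Section~2]{CGV} for a similar use.

\begin{theorem}[{\cite[Chapter~V, \S7]{LSU}}]\label{thm:LSU}
Let $a\in C^\infty(\mathbb R)$ be positive and constant outside a bounded interval. Let $V\in C^\infty(\overline\Omega)$, $\alpha\in(0,1)$, and $r_0\in C^{2+\alpha}(\overline\Omega)$ with $\nabla r_0\cdot\nu_\Omega=0$. For every $h>0$, the problem
\[
\partial_tr=\div(a(r)\nabla r)-\div(r\nabla V),\qquad\nabla r\cdot\nu_\Omega=0,\qquad r(0)=r_0
\]
has a solution in $C^{2+\alpha,1+\alpha/2}(\overline\Omega\times[0,h])$.
\end{theorem}

\begin{theorem}[Measurable selection, {\cite[Theorem~III.22]{CV}}]\label{thm:selection}
Let $X$ be a separable Banach space. Let $S\subset(0,T)\times X$ belong to the product of the Lebesgue and Borel $\sigma$-algebras, and assume that almost every section $S_t$ is nonempty. Then there is a measurable $\varphi:(0,T)\to X$ with $\varphi(t)\in S_t$ for almost every $t$.
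\end{theorem}

\begin{theorem}[Modica--Mortola, \cite{MM,M,St}]\label{thm:MM}
Let $\eps\downarrow0$. Every sequence with $\Eint(\psi_\eps)\le C$ is relatively compact in $L^2$. If it converges to $\zeta$, then $\zeta\in BV(\Omega;\{0,1\})$ and $\sigma|\nabla\zeta|(\Omega)\le\liminf\Eint(\psi_\eps)$. Conversely, every $\zeta\in BV(\Omega;\{0,1\})$ is the $L^2$ limit of some $\zeta_\eps\in H^1$ with $\Eint(\zeta_\eps)\to\sigma|\nabla\zeta|(\Omega)$.
\end{theorem}

This is usually stated in $L^1$. The two versions are equivalent because the energy bounds the $L^4$ norm.

\begin{theorem}[Reshetnyak, {\cite[Theorem~2.39]{AFP}}]\label{thm:Resh}
Let $v_i,v\in BV(\Omega)$ with $v_i\to v$ in $L^1$ and $|\nabla v_i|(\Omega)\to|\nabla v|(\Omega)$. For every bounded continuous $g:\Omega\times\mathbb S^{d-1}\to\mathbb R$,
\[
\int_\Omega g\Big(x,\frac{\mathrm d\nabla v_i}{\mathrm d|\nabla v_i|}\Big)\,\mathrm d|\nabla v_i|
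\to\int_\Omega g\Big(x,\frac{\mathrm d\nabla v}{\mathrm d|\nabla v|}\Big)\,\mathrm d|\nabla v| .
\]
\end{theorem}

\begin{thebibliography}{99}
\bibitem{L} S.~Luckhaus. Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.}, 1:101--111, 1990.
\end{thebibliography}

\end{document}
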